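\documentclass[11pt]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Short Proof That Small Necessarily Agreeable Sets Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of items is \emph{necessarily agreeable} to an agent if her ranking of single items already guarantees that she weakly prefers the set to its complement. Manurangsi and Suksompong showed that with $m$ items and a constant number of agents, some set of $\frac{m}{2}+O(\sqrt{m\log\log m})$ items is necessarily agreeable to everyone. We give a short proof of this theorem directly from the definitions. The proof rests on a single second-moment identity and yields the explicit bound $\frac{m}{2}+\frac{n\sqrt{m}}{2}$ for $n$ agents. The construction can be made deterministic in polynomial time, and a variant of it shows that $\frac{m}{2}+o(m)$ items suffice whenever $n=o(m)$.
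\end{abstract}

\section{Introduction}

Suppose that a group of $n$ agents is to receive some of $m$ indivisible items, which its members will then share. A modest requirement is that no member would like to trade the items that the group receives for those that it does not. Suksompong \cite{Suksompong16} called such a set \emph{agreeable} and showed that $\lfloor\frac{m+n}{2}\rfloor$ items always suffice under monotonic preferences. The set in his result depends on how the agents compare subsets of items. If we know only how they rank single items, we need a set that is \emph{necessarily agreeable}, that is, agreeable under all responsive preferences that extend the rankings.

Manurangsi and Suksompong \cite{ManurangsiSu17} showed that this loss of information costs little. Their main theorem on ordinal preferences \cite[Theorem~1]{ManurangsiSu17} states that for constant $n$, there is a necessarily agreeable set of size $\frac{m}{2}+O(\sqrt{m\log\log m})$. They also gave a deterministic polynomial time algorithm with the weaker guarantee $\frac{m}{2}+o(m)$, by a separate argument based on the Erd\H{o}s--Szekeres theorem \cite[Theorem~2]{ManurangsiSu17}. These two results are our subject.\footnote{Their paper also treats the value oracle model and additive utilities. Those results are independent of the ordinal ones, and we do not revisit them.}

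We know of two proofs of the main theorem, and both have three steps. First, one finds a set that contains nearly half of every prefix of every ranking. Second, one pads this set with the best missing items of each agent. Third, one applies a characterization of necessary agreeability in terms of prefixes \cite{Suksompong16}. Most of the work lies in the first step. The original proof takes a random set and uses the law of the iterated logarithm together with a union bound. The journal version \cite{ManurangsiSu19} instead invokes a theorem of Bohus \cite{Bohus90} on the discrepancy of permutations, which is proved by linear-algebraic rounding in logarithmically many phases (see \cite[Section~2.3]{BansalNi26}). In return it obtains the stronger bound $\frac{m}{2}+O(\log m)$ for constant $n$, which our argument does not recover. One could also replace the law of the iterated logarithm by Kolmogorov's maximal inequality, but all three steps would remain.

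In this paper, we give a proof that needs no bound on the imbalance of prefixes and no characterization. Each agent reads her ranking once and corrects a random set at the moment when a correction becomes necessary. In doing so she pairs every rejected item with an accepted item that is at least as good, so agreeability is immediate. The number of accepted items left unpaired evolves by the rule $w\mapsto|w\pm1|$. Squaring removes the absolute value, and the bound on the size follows.

The ingredients are classical. Adding items to a random set is the starting point of \cite{ManurangsiSu17}, and certifying agreeability by a pairing underlies the characterization in \cite{Suksompong16}. Our pairing is a variant of the parenthesis matching of Greene and Kleitman \cite{GreeneKl76}, and trading the maximum of a random walk for the endpoint of a reflected walk is familiar from queueing theory \cite{Lindley52}. Our contribution is to combine these ideas into one rule that makes the three steps unnecessary.

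In Section~\ref{sec:constant}, we prove the main theorem with the bound $\frac{m}{2}+\frac{n\sqrt m}{2}$, and we then obtain a deterministic algorithm from the same construction. In Section~\ref{sec:arbitrary}, which is not needed for these results, we let the number of agents grow and establish the bound $\frac{m}{2}+\sqrt{nm/2}$.

\section{Preliminaries}

There are $n\geq 1$ agents and a set $S$ of $m\geq 1$ items. Each agent has a \emph{ranking}, which is a complete and transitive relation on $S$; in particular, ties are allowed. A \emph{preference} is a complete and transitive relation $\succeq$ on the subsets of $S$. It \emph{extends} a ranking if it orders the singletons as the ranking orders the items. The following two notions are those used in \cite{Suksompong16,ManurangsiSu17}.

\begin{definition}
A preference $\succeq$ is \emph{responsive} if for every $A\subseteq S$ and $x\in S\setminus A$,
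\begin{itemize}
\item $A\cup\{x\}\succeq A$, and
\item $(A\setminus\{y\})\cup\{x\}\succeq A$ for every $y\in A$ with $\{x\}\succeq\{y\}$.
\end{itemize}
\end{definition}

\begin{definition}
A set $T\subseteq S$ is \emph{necessarily agreeable} to an agent if every responsive preference $\succeq$ that extends her ranking satisfies $T\succeq S\setminus T$.
\end{definition}

\section{Constant Number of Agents}
\label{sec:constant}

We begin with the existence result. For constant $n$ the bound below is $\frac m2+O(\sqrt m)$, so it implies Theorem~1 of \cite{ManurangsiSu17}.

\begin{theorem}
\label{thm:main}
There is a set of at most $\frac{m}{2}+\frac{n\sqrt{m}}{2}$ items that is necessarily agreeable to all $n$ agents.
\end{theorem}

\begin{proof}
Toss an independent fair coin for each item, and let $R$ be the set of items that show heads. Using these same tosses, each agent $i$ separately goes through all the items from best to worst, with ties broken in advance. She starts with an empty pile and treats each item as follows.
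\begin{itemize}
\item If the item shows tails and her pile is nonempty, she \emph{rejects} it and takes one item off the pile to be its \emph{partner}.
\item Otherwise, she \emph{accepts} it and puts it on the pile.
\end{itemize}
Let $T_i\supseteq R$ be the set of all items that she accepts, and let $T=T_1\cup\dots\cup T_n$.

(Agreeability) Every item of $S\setminus T$ is rejected by agent $i$, so it has its own partner in $T$, which she ranks at least as high. Starting from $S\setminus T$, replace the items by their partners one at a time, and then add the rest of $T$. Under any responsive preference that extends her ranking, each step is a weak improvement. Hence $T$ is necessarily agreeable to her.

(Size) Let $W_k$ be the size of agent $i$'s pile after $k$ items, and let $X_k$ be $1$ or $-1$ according to whether her $k$th item shows heads or tails. By the rule above, $W_k=|W_{k-1}+X_k|$. Since $X_k$ has mean zero and is independent of $W_{k-1}$,
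\[
\E[W_k^2]=\E[W_{k-1}^2]+1 .
\]
Thus $\E[W_m^2]=m$, and so $\E[W_m]\leq\sqrt m$. The pile grows with each acceptance and shrinks with each rejection, which gives $W_m=2|T_i|-m$. Therefore $\E|T_i\setminus R|=\E|T_i|-\frac m2\leq\frac{\sqrt m}{2}$, and
\begin{equation}
\label{eq:size}
\E|T|\leq\E|R|+\sum_{i=1}^n\E|T_i\setminus R|\leq\frac m2+\frac{n\sqrt m}{2}.
\end{equation}
Some outcome of the tosses gives a set $T$ of at most this size.
\end{proof}

The proof is also a randomized algorithm, which takes $O(nm)$ steps on sorted rankings and always outputs a necessarily agreeable set. Since $|T|\geq|T_1|\geq\frac m2$ for every outcome, Markov's inequality applies to $|T|-\frac m2$. For constant $n$, it shows that $|T|\leq\frac m2+\sqrt{m\log\log m}$ with probability tending to $1$, so we also recover the high-probability guarantee of \cite{ManurangsiSu17}.

Next, we remove the randomness by the standard method of conditional expectations \cite{AlonSp16}. This strengthens Theorem~2 of \cite{ManurangsiSu17}.

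\begin{theorem}
\label{thm:deterministic}
A set as in Theorem~\ref{thm:main} can be computed deterministically in time polynomial in $n$ and $m$.
\end{theorem}

\begin{proof}
Let $Z=|R|+\sum_i|T_i\setminus R|$. Fix the coins one at a time, always choosing a side that does not increase the conditional expectation of $Z$. At the end, $|T|\leq Z\leq\frac m2+\frac{n\sqrt m}{2}$ by \eqref{eq:size}.

It remains to compute the conditional expectations. At any stage the coins are independent, each with probability $0$, $\frac12$ or $1$ of heads, and $\E|R|$ is the sum of these probabilities. Fix an agent $i$, and let $p_k$ be the probability of heads for her $k$th item. For $0\leq w\leq k\leq m$, let $c_k(w)$ be the expected number of items showing tails that she accepts after position $k$, if she continues from there with a pile of size $w$. Then $c_m(w)=0$ and
\begin{equation}
\label{eq:recurrence}
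c_{k-1}(w)=
\begin{cases}
1-p_k+c_k(1) & \text{if } w=0,\\
p_k\,c_k(w+1)+(1-p_k)\,c_k(w-1) & \text{if } w\geq1.
\end{cases}
\end{equation}
This yields $\E|T_i\setminus R|=c_0(0)$ in $O(m^2)$ arithmetic operations. Every $c_k(w)$ is a multiple of $2^{-m}$ in $[0,m]$, so it has $O(m)$ bits.
\end{proof}

\section{Arbitrary Number of Agents}
\label{sec:arbitrary}

Although Theorem~\ref{thm:main} holds for every $n$, it says nothing once $n\geq\sqrt m$. For a large group it pays to bias the coins toward heads, because an extra item in $R$ is counted once but helps every agent. The analysis uses the exponential function from the gambler's ruin problem \cite[Chapter~XIV]{Feller68}.

\begin{theorem}
\label{thm:biased}
There is a set of at most $\frac m2+\sqrt{nm/2}$ items that is necessarily agreeable to all $n$ agents.
\end{theorem}

\begin{proof}
If $n\geq\frac m2$, take $S$ itself. Otherwise, let $\delta=\sqrt{n/(2m)}<\frac12$, $p=\frac{1+\delta}{2}$ and $q=\frac{1-\delta}{2}$. Run the construction of Theorem~\ref{thm:main} with coins that show heads with probability $p$. As before, $T$ is necessarily agreeable for every outcome, and \eqref{eq:recurrence} holds with $p_k=p$.

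Since $p+q=1$ and $p-q=\delta$, the nonnegative function $f(w)=\frac{pq}{\delta}\left(\frac qp\right)^w$ satisfies
\[
f(0)=q+f(1)\qquad\text{and}\qquad f(w)=p\,f(w+1)+q\,f(w-1)\quad\text{for } w\geq1.
\]
Backward induction on $k$ in \eqref{eq:recurrence} therefore gives $c_k(w)\leq f(w)$. In particular, $\E|T_i\setminus R|\leq f(0)\leq\frac1{4\delta}$ for every agent $i$, and so
\[
\E|T|\leq\frac m2+\frac{\delta m}{2}+\frac{n}{4\delta}=\frac m2+\sqrt{\frac{nm}{2}}.\qedhere
\]
\end{proof}

Consequently, $\frac m2+o(m)$ items suffice whenever $n=o(m)$. An example of Suksompong \cite{Suksompong16} shows that this range cannot be enlarged. Let $n\leq m$, fix distinct items $x_1,\dots,x_{n-1}$, and take the rankings induced by the following responsive preferences. Each agent $i<n$ cares only about receiving $x_i$, while agent $n$ cares only about receiving as many as possible of the other $m-n+1$ items. A necessarily agreeable set must then contain $x_1,\dots,x_{n-1}$ and at least half of the other items, so its size is at least $\frac m2+\frac{n-1}{2}$. For $n>m$, adding agents to the instance with $m$ agents shows that all items may be needed.

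\section{Conclusion}

We have shown that the theorem of Manurangsi and Suksompong on necessarily agreeable sets follows from one pass over each ranking and one second-moment identity. The same construction gives a deterministic algorithm, and with biased coins it shows that $\frac m2+o(m)$ items can be guaranteed exactly when $n=o(m)$.

We close with two questions. The first is whether the bound $\frac m2+O(\log m)$ of \cite{ManurangsiSu19} for constant $n$ has an equally direct proof. The second is to determine the worst-case size of a smallest necessarily agreeable set as a function of both parameters. Section~\ref{sec:arbitrary} places its excess over $\frac m2$ between $\frac{n-1}{2}$ and $\sqrt{nm/2}$ for $n\leq m$, and these bounds have the same order only when $n$ is proportional to $m$.

\begin{thebibliography}{9}

\bibitem{AlonSp16}
N.~Alon and J.~H. Spencer.
\newblock \emph{The Probabilistic Method}.
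\newblock Wiley, 4th edition, 2016.

\bibitem{BansalNi26}
N.~Bansal and A.~Nikolov.
\newblock Discrepancy theory: An algorithmic and geometric perspective.
\newblock arXiv:2608.00140, 2026.

\bibitem{Bohus90}
G.~Bohus.
\newblock On the discrepancy of 3 permutations.
\newblock \emph{Random Structures \& Algorithms}, 1(2):215--220, 1990.

\bibitem{Feller68}
W.~Feller.
\newblock \emph{An Introduction to Probability Theory and Its Applications}, volume~1.
\newblock Wiley, 3rd edition, 1968.

\bibitem{GreeneKl76}
C.~Greene and D.~J. Kleitman.
\newblock Strong versions of Sperner's theorem.
\newblock \emph{Journal of Combinatorial Theory, Series A}, 20(1):80--88, 1976.

\bibitem{Lindley52}
D.~V. Lindley.
\newblock The theory of queues with a single server.
\newblock \emph{Proceedings of the Cambridge Philosophical Society}, 48(2):277--289, 1952.

\bibitem{ManurangsiSu17}
P.~Manurangsi and W.~Suksompong.
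\newblock Computing an approximately optimal agreeable set of items.
\newblock In \emph{Proceedings of the 26th International Joint Conference on Artificial Intelligence}, pages 338--344, 2017.
\newblock Theorem numbers refer to arXiv:1705.02748.

\bibitem{ManurangsiSu19}
P.~Manurangsi and W.~Suksompong.
\newblock Computing a small agreeable set of indivisible items.
\newblock \emph{Artificial Intelligence}, 268:96--114, 2019.

\bibitem{Suksompong16}
W.~Suksompong.
\newblock Assigning a small agreeable set of indivisible items to multiple players.
\newblock In \emph{Proceedings of the 25th International Joint Conference on Artificial Intelligence}, pages 489--495, 2016.

\end{thebibliography}

\end{document}
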